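# Hardness of Virtual Coordinates for Quasi Unit Ball Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper shows that the positions of the nodes of a wireless ad-hoc network cannot be recovered efficiently, even very roughly, from its links and their exact lengths. The network is a $d$-dimensional $\alpha$-quasi unit ball graph ($\alpha$-UBG). Fix $d\ge2$, and let $\alpha_0=1$ if $d\ge3$ and $\alpha_0<1/\sqrt2$ if $d=2$. Given an $N$-node $\alpha_0$-UBG of bounded degree with its true edge lengths, it is NP-hard, for every constant $\alpha>0$, to find coordinates in $\mathbb R^d$ that exhibit it as an $\alpha$-UBG. Unless NP has quasi-polynomial time algorithms, even $1/\alpha=(\log N)^{1/d-\varepsilon}$ is out of reach. Polylogarithmic values of $1/\alpha$ are achievable, so this determines the approximability of the problem up to the exponent of the logarithm. The proof encodes a formula in winding numbers and uses recursion to turn one violated constraint into an unbounded pile-up of nodes.

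**Categories and Subject Descriptors:** F.2.2 [Analysis of Algorithms and Problem Complexity]: Nonnumerical Algorithms and Problems

**General Terms:** Algorithms, Theory.

## 1. Introduction

Let $G$ be a graph and let $0<\alpha\le1$. An *$\alpha$-realization* of $G$ in $\mathbb R^d$ places the vertices at distinct points so that every edge has length at most 1 and any two non-adjacent vertices are more than $\alpha$ apart. The number $1/\alpha$ is its *quality*; smaller is better. Finding a realization of good quality for a wireless network is the *virtual coordinates* problem. Since 2004, the known algorithms have guaranteed polylogarithmic quality, while the known hardness results have excluded only small constants. We close this gap, up to the exponent, for unit ball graphs of bounded degree in every dimension $d\ge3$ and for quasi unit disk graphs of bounded degree in the plane.

### 1.1 Network model

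We use the model of Damian, Pandit and Pemmaraju [8]. A graph is a *$d$-dimensional $\alpha$-UBG* if it has an $\alpha$-realization in $\mathbb R^d$. For $\alpha=1$ these are the unit ball graphs, called unit disk graphs when $d=2$. An algorithm is given the graph and the Euclidean length of each edge, but not the positions of the nodes. We allow it to be centralized.

### 1.2 Our result

Fix $d\ge2$. Throughout the paper, $\alpha_0=1$ if $d\ge3$, and $\alpha_0$ is any number in $(0,1/\sqrt2)$ if $d=2$.

**Theorem 1.** *Given a 3-CNF formula of size $n$ and an integer $c\ge2$, one can compute in time $n^{O(c^d\log c)}$ a connected graph $G$ of maximum degree at most $\max\{2d,6\}$, with a length assigned to each edge, such that the following hold.*

1. *If the formula is satisfiable, then $G$ has an $\alpha_0$-realization in $\mathbb R^d$ in which every edge has its assigned length.*
2. *Otherwise $G$ has no $(1/c)$-realization in $\mathbb R^d$, even if the lengths are ignored.*

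**Corollary 2.** *Suppose we are given an $N$-node, $d$-dimensional $\alpha_0$-UBG of bounded degree with its true edge lengths. Finding a realization in $\mathbb R^d$ of any prescribed constant quality is NP-hard. For every $\varepsilon>0$, no polynomial-time algorithm achieves quality $(\log N)^{1/d-\varepsilon}$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$.*

To our knowledge, no super-constant hardness was known for unit ball graphs in any dimension, or for quasi unit disk graphs of bounded degree.

One case is not covered. In the plane, $\alpha_0<1/\sqrt2$ is the range in which two links can cross with no edge joining their endpoints [4], and our construction needs such crossings. We do not settle $d=2$ with $\alpha_0\ge1/\sqrt2$, which includes ordinary unit disk graphs.

### 1.3 Topology control and virtual coordinates

Many protocols for topology control and routing assume that nodes know their positions. The spanner algorithm of [8] needs only link lengths, as does the faster algorithm of Eppstein and Khodabandeh [12] for unit ball graphs. This raises the question of whether lengths can replace positions in general, by first computing coordinates at the price of a smaller constant $\alpha$. Corollary 2 says that they cannot.

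Recognizing unit disk graphs is NP-hard [6], also when the lengths are given [3], and recognition of unit ball graphs is NP-hard in every dimension $d\ge2$ [15]. The closest earlier result is due to Kuhn, Moscibroda and Wattenhofer [17]. They show that realizing a unit disk graph with quality $\sqrt{3/2}-o(1)$ is NP-hard. On the positive side, Moscibroda et al. [19] achieve polylogarithmic quality for unit disk graphs, and Pemmaraju and Pirwani [20] achieve $O(\log^{2.5}N)$.

If degrees are unbounded, lengths are withheld and $\alpha_0<1$, the problem also contains approximate graph coloring. Indeed, the complement of a 3-colorable graph is an $\alpha_0$-UBG, with the color classes placed in three tight clusters. This source of difficulty disappears when lengths are known or degrees are bounded, and it plays no part here.

### 1.4 Grid layouts in computational geometry

The *dilation* of an injective map $V(G)\to\mathbb Z^d$ is the largest Euclidean length of an edge. For graphs of bounded degree, the best dilation and the best quality agree up to constant factors. Vempala's randomized algorithm [23] approximates dilation within a polylogarithmic factor for every fixed $d$, so it gives polylogarithmic quality on the inputs of Corollary 2.

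For $d=2$, deciding whether dilation 1 is possible is NP-complete [5]. For $d=1$ the problem is bandwidth, which is NP-hard to approximate within any constant [10]. The hard instances for bandwidth necessarily have large optimum, because constant bandwidth can be recognized in polynomial time [22]. A network of bounded degree in our model has *constant* optimum, so a different obstruction is needed.

### 1.5 Summary of our contributions

The proof has three parts.

1. We encode a system of integer equations by the winding numbers of spheres around a point. The spheres consist of small subgraphs, called *tokens*. If the formula is unsatisfiable, the tokens cannot all stay away from the point. Our equations are a variant of those used for lattice problems [1, 9]. Topological degree has been used for other hardness results by Matoušek and Sidiropoulos [18] and by Krokhin and Opršal [16].

2. We show that, however a realization folds a large array of solid cubes, some cube wraps around a large ball. Combined with the first part, this forces a token to lie on top of a solid cube. The argument uses Lebesgue's covering theorem. Related questions about Lipschitz maps of grids are studied in [11].

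3. We make every token a copy of the previous level of the construction. The overlaps of different levels then occur at the same place, and $O(c^d)$ levels overfill a ball of radius $O(c)$. Accumulating overlaps by recursion is familiar from bandwidth [7, 10].

### 1.6 An extension to our main result

The same construction shows that the polynomial-time recognition of constant bandwidth has no approximate analogue in higher dimensions.

**Theorem 3.** *For every $d\ge2$ and every constant $c\ge2$, it is NP-hard to distinguish bounded-degree graphs that embed in $\mathbb Z^d$ with dilation at most $\sqrt2$ from those that need dilation greater than $c$. For $d\ge3$, the number $\sqrt2$ can be replaced by 1. Under the assumption of Corollary 2, no polynomial-time algorithm distinguishes the two cases for $c=(\log N)^{1/d-\varepsilon}$.*

## 2. The Recursive Construction

We write $C$ for a positive constant that depends only on $d$ and may change between occurrences. The unit vectors are $\mathbf e_1,\dots,\mathbf e_d$, and $\mathbf 1$ is their sum. A finite subset of $\mathbb Z^d$ is regarded as a graph in which points at distance 1 are adjacent.

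A *drawing* of a graph maps its vertices to $\mathbb Z^d$ so that edges become unit segments and distinct edges become distinct segments. It is *faithful* if it is injective and any two vertices at distance 1 are adjacent.

A *$c$-layout* maps the vertices to $\mathbb R^d$ so that edges have length at most $c$ and every set of diameter at most 1 receives at most $10d$ vertices. In a $c$-layout,

$$\text{a ball of radius }R\ge1\text{ receives at most }CR^d\text{ vertices.}\tag{1}$$

Given a formula and $c\ge2$, we build graphs $H_0,H_1,\dots$. If the formula is satisfiable, all of them have drawings. Otherwise $H_k$ has no $c$-layout once $k\ge Cc^d$.

### 2.1 Encoding the Formula by Equations

We use the hardness of Label Cover [2, 21] in the following form. For $0<\delta\le1/2$, a 3-CNF formula of size $n$ can be transformed in time $n^{O(\log(1/\delta))}$ into a bipartite graph, a label set $R$ of size $\delta^{-O(1)}$, and a map $\pi_{uv}:R\to R$ for each edge $uv$. A labeling *satisfies* $uv$ if $\pi_{uv}$ sends the label of the left vertex $u$ to the label of the right vertex $v$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than a $\delta$ fraction.

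**Lemma 4.** *Given a formula of size $n$ and an integer $B\ge2$, one can compute in time $n^{O(\log B)}$ a system of equations of the form $x+y=z$, with a distinguished variable $x_0$, such that the following hold. If the formula is satisfiable, the system has a $0/1$ solution with $x_0=1$. Otherwise it has no integer solution with $x_0\ne0$ and all values in $[-B,B]$.*

*Proof.* Take $\delta=1/(10B^2)$ and identify $R$ with a subset of $\mathbb F_2^j$, where $2^j<2|R|$. Introduce a variable $x_{v,a}$ for every vertex $v$ and label $a$. For $A\subseteq R$, a chain of partial sums defines a variable $x_v(A)=\sum_{a\in A}x_{v,a}$ by equations of the required form. A variable $x$ with $x+x=x$ supplies zero, and so lets us express equalities. We impose

$$x_v(R)=x_0\quad\text{for all }v,\qquad x_u(\pi_{uv}^{-1}(b))=x_{v,b}\quad\text{for all edges }uv\text{ and all }b\in R.$$

We also define $x_v(A_w)$ for every $v$ and every $w\in\mathbb F_2^j$, where $A_w=\{a\in R:\langle a,w\rangle=0\}$.

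The indicator variables of a labeling that satisfies all edges give a $0/1$ solution with $x_0=1$. Conversely, consider an integer solution in $[-B,B]$ with $x_0\neq0$. For each $w$,

$$\Big|\sum_a(-1)^{\langle a,w\rangle}x_{v,a}\Big|=|2x_v(A_w)-x_0|\le3B.$$

Parseval's identity gives $\sum_ax_{v,a}^2\le9B^2$. Hence the list $\{a:x_{v,a}\ne0\}$ has at most $9B^2$ elements, and it is nonempty because $x_0\ne0$. For an edge $uv$, every label on the list of $v$ has a preimage on the list of $u$. Independent random labels from the lists therefore satisfy each edge with probability at least $1/(9B^2)>\delta$. So the formula is satisfiable. ∎

### 2.2 Tokens and Links

Set

$$M=\lceil C_1c^d\rceil,\qquad \theta=\frac1{C_2M^d},\qquad B=\lceil C_3(c/\theta)^{d-1}\rceil,\qquad m=\lceil C_4c/\theta\rceil,$$

where $C_1,\dots,C_4$ are sufficiently large constants depending only on $d$. The numbers $M$, $1/\theta$, $B$ and $m$ are polynomial in $c$. Apply Lemma 4 with this $B$.

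Let $U=mh$, where the integer $h$ is fixed in Section 2.3. Divide $\Omega=[0,MU]^d$ into $M^d$ cubes of side $U$, called *cells*. A *node* is a point of $h\mathbb Z^d$ in the larger box $[-U,(M+1)U]^d$.

Let $S$ be the boundary of $[0,1]^d$, which is a topological $(d-1)$-sphere containing $0$. Let $S_m=S\cap\frac1m\mathbb Z^d$. Two points of $S_m$, possibly equal, are *close* if their $\ell_\infty$-distance is at most $1/m$. For a cell $Q$ with lowest corner $q$, write $Q(t)=q+Ut$. If $t\in S_m$, then $Q(t)$ is a node on $\partial Q$.

Every cell $Q$ has its own *tokens*. There is a token $(x,t)$ for each variable $x$ and each $t\in S_m$. There is a token $(\sigma,s,t)$ for each equation $\sigma$ and all $s,t\in S_m$. The following pairs of distinct objects are *linked*:

- **(a)** $(x,t)$ and $(x,t')$, if $t,t'$ are close. Also $(\sigma,s,t)$ and $(\sigma,s',t')$, if $s,s'$ are close and $t,t'$ are close.
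- **(b)** For each equation $\sigma$ of the form $x+y=z$ and each $t\in S_m$: the token $(\sigma,t,0)$ with $(x,t)$, the token $(\sigma,0,t)$ with $(y,t)$, and the token $(\sigma,t,t)$ with $(z,t)$.
- **(c)** Each token $(x_0,t)$ with the node $Q(t)$, and each token $(x,0)$ with the node $Q(0)$.

Over all cells, number the tokens $1,\dots,\nu$ and the links $1,\dots,W$. Both $\nu$ and $W$ are $n^{O(\log c)}$, and neither depends on $h$.

### 2.3 Assembling $H_k$

Each $H_k$ has a *root* and a *width*. The graph $H_0$ is a single vertex, of width 0. For $k\ge1$, let $T=T_k$ be the least multiple of 4 that is at least $16W$, at least four times the width of $H_{k-1}$, and at least the diameter of $H_{k-1}$. Put

$$\Lambda=4\nu+4,\qquad h=\Lambda T,\qquad \ell=4d\Lambda+2.$$

The graph $H_k$ is made of the following parts.

**Terminals.** The *staircase* is the lattice path from $0$ to $(T/2)\mathbf 1$ that takes the steps $\mathbf e_1,\dots,\mathbf e_d$ in cyclic order. *Stub $i$* is the lattice segment from $4i\mathbf 1$ to $4i\mathbf 1+T\mathbf e_2$, and the latter point is its *tip*. The *terminal* of a token or node is the subset of $\mathbb Z^d$ formed by the staircase and by stub $i$ for every link $i$ at that token or node. The point $0$ is its *port*.

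**The frame.** The *core* of a cell consists of its lattice points at distance at least $5dh$ from its boundary. For large $C_4$, a core has at least $U^d/2$ points. The *frame* is the subset of $\mathbb Z^d$ formed by

- all cores;
- all lattice points of $[-U,(M+1)U]^d$ on axis-parallel lines through nodes;
- the terminal of each linked node, translated so that its port is that node.

The root of $H_k$ is the point $-U\mathbf 1$ of the frame, and the width of $H_k$ is $(M+2)U$.

**Tokens.** Each token is represented by its terminal together with a copy of $H_{k-1}$. The root of the copy is identified with the last point of the staircase.

**Wires.** For each link $i$, a new path with $\ell T$ edges joins the tips of the two stubs numbered $i$.

From these definitions,

$$\text{linked ports are at most }Ch\text{ edges apart, and each vertex of a token is at most }Ch\text{ edges from its port.}\tag{2}$$

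### 2.4 Size, Completeness and Soundness

We now prove the three properties of $H_k$ that the reduction needs.

**Theorem 5.** *For $k\ge1$, the graph $H_k$ is connected, has maximum degree at most $2d$, and can be built in time $n^{O(k\log c)}$.*

*Proof.* Every token is joined to the frame by a chain of links, so $H_k$ is connected. The frame and the terminals are subgraphs of the lattice. The only additional attachments are at tips, which get degree 2, and at roots of copies, which get degree at most $d+1$.

The width and the diameter of $H_k$ are at most $C(MU+Wh)=n^{O(\log c)}T_k$. Hence $T_{k+1}\le n^{O(\log c)}T_k$. Finally, $H_k$ consists of $\nu$ copies of $H_{k-1}$ and at most $(n^{O(\log c)}T_k)^d$ other vertices. ∎

**Theorem 6.** *If the formula is satisfiable, $H_k$ has a drawing inside a cube whose side is the width of $H_k$ and whose lowest corner is the root. All frames and terminals are drawn by translation. For $d\ge3$ the drawing is faithful. For $d=2$ each wire makes a right angle with both of its stubs and turns at exactly two interior vertices. Within distance 3 of each such turn, the drawing consists only of the two straight runs that meet there.*

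*Proof.* We use induction on $k$; the case $k=0$ is trivial. Fix a $0/1$ solution with $x_0=1$, and draw the frame where it stands.

*Placing the tokens.* Give each token of a cell $Q$ a node as its *home*. The home of $(x,t)$ is $Q(t)$ if $x=1$ and $Q(0)$ otherwise. For an equation $\sigma$ of the form $x+y=z$, the home of $(\sigma,s,t)$ is

$$Q(s)\ \text{ if }x=1,\qquad Q(t)\ \text{ if }y=1,\qquad Q(0)\ \text{ if }x=y=0.$$

A node is its own home. The only possible values of $(x,y,z)$ are $(1,0,1)$, $(0,1,1)$ and $(0,0,0)$. In each case the two ends of a link of type (b) or (c) have the same home. The ends of a link of type (a) have homes at $\ell_\infty$-distance at most $h$.

Call $aT+[0,T)^d$ *tile $a$*, for $a\in\mathbb Z^d$. If the $j$th token has home $bT$, translate its terminal so that the port is at $aT$, where

$$a=b+4j(\mathbf e_1+\mathbf e_2).$$

By induction, draw its copy of $H_{k-1}$ inside $aT+[T/2,3T/4]^d$. Every port now lies at a point $aT$ with $a\in4\mathbb Z^d$. Two linked ports $aT$ and $bT$ satisfy $a_2\ne b_2$ and $\|a-b\|_\infty\le2\Lambda$.

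*Routing the wires.* For $0\le i\le W$, let *track $i$* be the union of the axis-parallel lines through the points of $4i\mathbf 1+T\mathbb Z^d$. The lines of the frame lie on track 0, and the stubs numbered $i$ lie on track $i$.

Suppose link $i$ joins the ports $aT$ and $bT$. The number

$$X=\tfrac12\Big(\ell+a_1+b_1-\sum_{j\ge2}|a_j-b_j|\Big)$$

is an odd integer, since $\ell\equiv2\pmod4$. It exceeds $\max\{a_1,b_1\}$, since $\ell>\|a-b\|_1$.

Define a *route* in $\mathbb Z^d$ as follows. Start at $a+\mathbf e_2$ and increase the first coordinate to $X$. Change the other coordinates monotonically, one at a time, to those of $b+\mathbf e_2$. Then decrease the first coordinate to $b_1$. This route has exactly $\ell$ steps and repeats no point. Each of its points has an odd first or second coordinate. Draw wire $i$ along the image of the route under $a'\mapsto a'T+4i\mathbf 1$. This image lies on track $i$ and joins the two tips.

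*Checking the drawing.* All tokens and wires lie within $\ell_\infty$-distance $4dh$ of the cell boundaries. They therefore stay inside the required cube and far from the cores.

The $j$th token occupies only tiles $a$ and $a+\mathbf e_2$, where $a_1\equiv a_2\equiv4j\pmod\Lambda$. It is therefore far from the other tokens and from the terminals of the frame. It is also far from the frame lines, because on each of these the first or second coordinate is a fixed multiple of $h$. Within the token, the stubs have first coordinate at most $T/4$ relative to the port. So the terminal touches the copy of $H_{k-1}$ only at the root.

A wire, and every lattice point adjacent to it, lies in the tiles of its route. None of these tiles contains a port. Apart from its own stubs, a wire can thus come near only to frame lines, stubs and wires on other tracks.

If $d\ge3$, any two axis-parallel lines have a coordinate that is constant on both. Lines of different tracks are then at distance at least 4, and the drawing is faithful.

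If $d=2$, lines of different tracks are either parallel at distance at least 4 or perpendicular. Hence no segment is used twice. A route leaves both stubs horizontally and turns twice, on the line with first coordinate $X$. Each turn of wire $i$ is at a point of $4i\mathbf 1+T\mathbb Z^2$, which is at distance at least 4 from all other tracks and all other tiles. ∎

**Theorem 7.** *If the formula is unsatisfiable and $k\ge Cc^d$, then $H_k$ has no $c$-layout.*

The proof rests on two lemmas. For a continuous map $\varphi:S\to\mathbb R^d\setminus\{p\}$, its *winding number* around $p$ is the degree of $(\varphi-p)/|\varphi-p|$. We use the following standard facts [13, 14].

- The winding number is invariant under homotopies that avoid $p$. If it is nonzero, every continuous extension of $\varphi$ to $[0,1]^d$ takes the value $p$.
- *Hopf's theorem.* If the winding number is zero and $\varphi$ maps into an open ball containing $p$, then $\varphi$ has a continuous extension to $[0,1]^d$ that stays in this ball and avoids $p$.
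- *Lebesgue's covering theorem.* If a $d$-cube is covered by finitely many relatively open sets, and no point is in more than $d$ of them, then one of the sets meets two opposite faces.

We also use that a $K$-Lipschitz map from a subset of a Euclidean space to $\mathbb R^d$ extends to a $\sqrt dK$-Lipschitz map on the whole space.

Let $f$ be a $c$-layout of $H_k$, with $k\ge1$. Among the nodes and core vertices of the outermost frame, graph distance is at most $C$ times Euclidean distance. This is clear for two points of one core. Any other two are at distance at least $h$, and each is within $dh$ edges of a node. Consequently there is an $L$-Lipschitz map $F:\mathbb R^d\to\mathbb R^d$, with $L=Cc\ge1$, that agrees with $f$ on these nodes and core vertices. Put $r=\theta U$.

**Lemma 8.** *There are a cell $Q$ and a point $p$ at distance greater than $r$ from $F(\partial Q)$ such that $t\mapsto F(Q(t))$ has nonzero winding number around $p$.*

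*Proof.* Let $\rho=4\sqrt d\,LU$. The boundary of a cell can be covered by $C(LU/r)^{d-1}$ sets of diameter at most $r/L$. Hence the points within distance $r$ of $\bigcup_QF(\partial Q)$ form a set of volume at most $CM^d(LU)^{d-1}r$. For large $C_2$ this volume is less than $\rho^d$. By averaging, some translate $Z$ of $\rho\mathbb Z^d$ misses this set.

Suppose that every cell has winding number zero around every point of $Z$. Each $F(Q)$ lies in an open ball of radius $\rho/3$, and this ball contains at most one point of $Z$. By Hopf's theorem we can change $F$ in the interior of $Q$ so that it stays in the ball and avoids that point. Doing so for all cells gives a continuous map

$$F':\Omega\to\mathbb R^d\setminus Z,\qquad |F'-F|\le\rho .$$

Next we cover $\mathbb R^d\setminus Z$ by $d$ open sets whose components have diameter at most $\sqrt d\rho$. Normalize so that $Z=\mathbb Z^d$. For a point $\zeta$, sort the distances from its coordinates to the nearest integers as $\delta_1\le\dots\le\delta_d$, and put $\delta_0=0$. Define

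$$V_j=\{\zeta:\delta_j<\delta_{j+1}\},\qquad 0\le j<d.$$

These open sets cover the complement of $Z$, since $\delta_d>0$ there. On a component of $V_j$, the set of the $j$ coordinates nearest to integers does not change. Those coordinates never lie in $\mathbb Z+\frac12$, and the others never lie in $\mathbb Z$. So each coordinate stays in an interval of length 1, as required.

The components of the $d$ sets $(F')^{-1}(V_j)$ form an open cover of $\Omega$ in which no point is covered more than $d$ times. Pass to a finite subcover. By Lebesgue's theorem, one component $Y$ meets two opposite faces of $\Omega$, and hence meets at least $M$ cells.

The set $F'(Y)$ has diameter at most $\sqrt d\rho$. Therefore $F$ maps all cells that meet $Y$ into one ball of radius $C\rho$. Their cores contain at least $MU^d/2$ vertices, so (1) gives $MU^d/2\le C(cU)^d$. This is false for large $C_1$. ∎

**Lemma 9.** *If the formula is unsatisfiable, some token of the outermost level of $H_k$ has the following property. The image of each of its vertices is within $\sqrt dL$ of the image of a core vertex of the outermost frame.*

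*Proof.* Take $Q$ and $p$ from Lemma 8. Each error term $Cch$ below equals $CcU/m$, so it is at most $r/8$ when $C_4$ is large.

First we show that the core of $Q$ covers a ball around $p$. Let $|\zeta-p|\le r/2$. The segment from $p$ to $\zeta$ avoids $F(\partial Q)$, so the winding number around $\zeta$ is also nonzero. Hence $\zeta=F(\xi)$ for some $\xi\in Q$. Since $\zeta$ is more than $r/2$ from $F(\partial Q)$, the point $\xi$ is more than $r/(2L)\ge5dh$ from $\partial Q$. So $\xi$ is within $\sqrt d$ of a core vertex, and $\zeta$ is within $\sqrt dL$ of the image of that vertex.

By (2), each vertex of a token is mapped within $Cch\le r/8$ of the image of its port. It therefore suffices to find a token of $Q$ whose port is mapped within $r/4$ of $p$. Suppose there is none.

Any two points $t,t'\in S_m$ are joined by at most $Cm|t-t'|$ steps between close points. By (2) and the links of type (a), the image of the port of $(x,t)$ is a $CcU$-Lipschitz function of $t$. Likewise, the image of the port of $(\sigma,s,t)$ is a $CcU$-Lipschitz function of $(s,t)$. Extend these functions to $CcU$-Lipschitz maps

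$$\varphi_x:S\to\mathbb R^d,\qquad \varphi_\sigma:S\times S\to\mathbb R^d.$$

Every point of $S$ is within $\sqrt d/m$ of $S_m$. So every value of these maps is within $Cch\le r/8$ of the image of a port, and is therefore more than $r/8$ from $p$.

Let $w_x$ be the winding number of $\varphi_x$ around $p$. We claim that these integers contradict Lemma 4.

*They are bounded.* The map $(\varphi_x-p)/|\varphi_x-p|$ is $(CcU/r)$-Lipschitz. Its degree is the integral of its Jacobian divided by the area of the unit sphere. Thus $|w_x|\le C(c/\theta)^{d-1}\le B$ for large $C_3$.

*We have $w_{x_0}\neq0$.* By the links of type (c), $|\varphi_{x_0}(t)-F(Q(t))|\le Cch\le r/8$ for all $t\in S$. The straight-line homotopy between these two maps avoids $p$. So $w_{x_0}$ equals the nonzero winding number in Lemma 8.

*They satisfy the equations.* Let $\sigma$ be $x+y=z$. By the links of type (b) and the same homotopy argument, the maps

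$$t\mapsto\varphi_\sigma(t,0),\qquad t\mapsto\varphi_\sigma(0,t),\qquad t\mapsto\varphi_\sigma(t,t)$$

have winding numbers $w_x$, $w_y$ and $w_z$. By the Künneth formula, the two projections identify the $(d-1)$st homology group of $S\times S$ with $\mathbb Z^2$. The three spheres $S\times\{0\}$, $\{0\}\times S$ and the diagonal represent $(1,0)$, $(0,1)$ and $(1,1)$. Since $\varphi_\sigma$ avoids $p$ on all of $S\times S$, it follows that $w_x+w_y=w_z$.

By Lemma 4 the formula is satisfiable, a contradiction. ∎

*Proof of Theorem 7.* We show by induction that every $c$-layout $f$ of $H_k$ has a vertex $v$ such that at least $k+1$ vertices are mapped within $\sqrt dL$ of $f(v)$. The value $L=Cc$ is the same at every level. For $k=0$ the vertex itself suffices.

For $k\ge1$, take the token given by Lemma 9. The restriction of $f$ to its copy of $H_{k-1}$ is a $c$-layout. So this copy contains a vertex $v$ such that $k$ vertices of the copy are mapped within $\sqrt dL$ of $f(v)$. Lemma 9 supplies one more such vertex, in the outermost frame.

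Now (1) gives $k+1\le Cc^d$, and the theorem follows. ∎

## 3. From Drawings to Wireless Networks

Carry out the construction with $4c$ in place of $c$, and let $H=H_k$, with $k=O(c^d)$ as in Theorem 7. By Theorem 5 this takes time $n^{O(c^d\log c)}$. It remains to convert drawings into realizations, and realizations into layouts.

### 3.1 Three or More Dimensions

*Proof of Theorem 1 for $d\ge3$.* Let $G=H$, with all lengths equal to 1. If the formula is satisfiable, the faithful drawing of Theorem 6 is a 1-realization with these lengths.

Conversely, scale a $(1/c)$-realization by $c$. Edges then have length at most $c$. The vertices in any set of diameter at most 1 form a clique, so there are at most $2d+1$ of them. This is a $c$-layout, and Theorem 7 shows that the formula is satisfiable. ∎

### 3.2 The Plane

In a planar drawing, two vertices can coincide at a crossing. We remove these coincidences by passing to the line graph.

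*Proof of Theorem 1 for $d=2$.* Let $G'$ be the line graph of $H$. It has maximum degree at most 6. Given the drawing of Theorem 6, place each vertex of $G'$ at the midpoint of its segment. Distinct midpoints are at distance at least $1/\sqrt2$. Adjacent ones are at distance 1 or $1/\sqrt2$, according as the two segments meet in a straight or a right angle. This is an $\alpha_0$-realization.

We must also assign lengths without knowing the satisfying assignment. The angle at a vertex of $H$ is known from the construction unless that vertex is interior to a wire. Give all the corresponding edges of $G'$ their known lengths. The remaining edges of $G'$ form one path for each wire, at every level of the recursion. Subdivide two edges of each such path, and give every edge of the resulting path length 1. Call this graph $G$.

The graph $G$ does not depend on which two edges of a path are subdivided. So, in the satisfiable case, we may put the two new vertices at the two interior turns of the wire. Choose coordinates in which a turn is at the origin and the adjacent midpoints are $(-\frac12,0)$ and $(0,-\frac12)$. Place the new vertex at $(\tau,\tau)$, where $\tau=(\sqrt7-1)/4$. It is at distance exactly 1 from both midpoints. By Theorem 6 it is at distance more than 1 from every other vertex. The two midpoints are no longer adjacent, which is allowed because $1/\sqrt2>\alpha_0$. This proves the first assertion.

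Conversely, scale a $(1/c)$-realization of $G$ by $c$, and send each vertex of $H$ to the position of one of its incident edges. Adjacent vertices of $H$ are sent to vertices at most four edges apart in $G$. A set of diameter at most 1 contains at most 7 vertices of $G$, and each of these is chosen at most twice. We obtain a $4c$-layout of $H$, so the formula is satisfiable by Theorem 7. ∎

### 3.3 Consequences

*Proof of Corollary 2.* Run the supposed algorithm, with its time bound, on the graph of Theorem 1. Accept if the output is a $(1/c)$-realization. For constant $c$ this decides 3-SAT in polynomial time.

For the second assertion, take $c=\lceil(\log n)^A\rceil$ with a constant $A\ge1/\varepsilon$. For large $n$ we have $\log N\le(\log n)^{Ad+2}$, and hence $(\log N)^{1/d-\varepsilon}\le c$. So 3-SAT is decided in time $n^{\mathrm{polylog}\,n}$. ∎

*Proof of Theorem 3.* For $d\ge3$ use $H$. In the satisfiable case it is a subgraph of $\mathbb Z^d$. Conversely, any embedding with dilation at most $c$ is a $c$-layout.

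For $d=2$ use $G'$. The midpoints of the lattice segments form a square lattice of spacing $1/\sqrt2$. So in the satisfiable case $G'$ has dilation at most $\sqrt2$. Conversely, an embedding of $G'$ with dilation at most $c$ gives a $2c$-layout of $H$, as in Section 3.2. The choice of $c$ is as in Corollary 2. ∎

## 4. Future work

The main remaining question is whether unit disk graphs admit a polynomial-time realization of constant quality. Our wires cross in a pattern that depends on the satisfying assignment. In a unit disk graph every crossing is witnessed by an edge, so the reduction would have to know this pattern in advance. Planar networks with $\alpha_0\ge1/\sqrt2$ may therefore behave differently. It would also be interesting to find the correct exponent of the logarithm, which our result places at $1/d$ or above.
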